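\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb R^n}
\newcommand{\HC}{\mathcal H^\delta_\infty}
\newcommand{\MH}{\mathcal M_{\mathcal H^\delta_\infty}}
\newcommand{\Ap}{\mathcal A_{p,\delta}}
\newcommand{\Aone}{\mathcal A_{1,\delta}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Muckenhoupt's theorem for Hausdorff content:\\ a short proof and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
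Let $\MH$ be the maximal operator formed from Choquet averages with respect to the Hausdorff content of dimension $\delta\in(0,n]$ in $\rn$. Huang, Zhang and Zhuo proved that its weighted strong-type and weak-type inequalities are characterized by a Muckenhoupt class $\Ap$. We give a short, self-contained proof. It rests on the observation that the Choquet integral with respect to the dyadic content is additive over the cubes of any Calder\'on--Zygmund decomposition. This unweighted fact takes the place of all the covering, selection and change-of-capacity arguments of the original proof. It also lowers the power of $[w]_{\Ap}$ from $4p'+2/p$ to $p'$ in the strong-type inequality, and from $3+1/p$ to $1$ in the weak-type inequality. Both new powers are optimal.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Fix $\delta\in(0,n]$. By a cube we mean a set $Q=x+(0,l]^n$, and we write $l(Q):=l$. The \emph{Hausdorff content} of $E\subset\rn$ is
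\[
\HC(E):=\inf\Big\{\sum_i l(Q_i)^\delta:\ E\subset\bigcup_iQ_i\Big\},
\]
where $\{Q_i\}$ runs over the at most countable coverings of $E$ by cubes. The \emph{Choquet integral} of an arbitrary, possibly non-measurable, function $g\ge0$ is
\[
\int_Eg\,d\HC:=\int_0^\infty\HC(\{x\in E:\ g(x)>s\})\,ds;
\]
see D.~R. Adams \cite{Ad} for background. The associated maximal operator is
\[
\MH f(x):=\sup_{Q\ni x}\frac1{\HC(Q)}\int_Q|f|\,d\HC .
\]

For $\delta=n$ and measurable $f$, this is the Hardy--Littlewood maximal operator, whose weighted inequalities were characterized by B. Muckenhoupt \cite{Mu}. Other proofs of his theorem are due to R.~R. Coifman and C. Fefferman \cite{CoF}, M. Christ and R. Fefferman \cite{ChF}, and A.~K. Lerner \cite{Le}. S.~M. Buckley \cite{Bu} found the optimal dependence on the weight. For $\delta<n$, the unweighted inequalities were obtained by Y.-W. Chen and D. Spector \cite{CS} and by Y.-W. Chen, K.~H. Ooi and D. Spector \cite{COS}. The weighted theory was created by L. Huang, Y. Zhang and C. Zhuo \cite{HZZ} and has been applied in \cite{De,HZZ2}.

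We recall the definitions from \cite{HZZ}. An \emph{$\HC$-weight} is a function $w$ such that $0<w<\infty$ outside a set of content zero and $w_{\HC}(E):=\int_Ew\,d\HC$ is finite for bounded $E$. It belongs to $\Ap$, $p\in(1,\infty)$, if
\[
[w]_{\Ap}:=\sup_Q\Big(\frac1{\HC(Q)}\int_Qw\,d\HC\Big)
\Big(\frac1{\HC(Q)}\int_Qw^{-\frac1{p-1}}\,d\HC\Big)^{p-1}<\infty .
\]
It belongs to $\Aone$ if $\MH w\le Cw$ outside a set of content zero for some finite $C$, and the least such $C$ is $[w]_{\Aone}$. The inequalities in question, required for all functions $f$, are
\begin{equation}\label{strong}
\int_{\rn}(\MH f)^p\,w\,d\HC\le N\int_{\rn}|f|^pw\,d\HC
\end{equation}
and
\begin{equation}\label{weak}
w_{\HC}(\{\MH f>t\})\le\frac N{t^p}\int_{\rn}|f|^pw\,d\HC,\qquad t\in(0,\infty).
\end{equation}

Our purpose is to give a simple proof of the next two theorems. The equivalences are \cite[Theorems 1.1 and 1.3]{HZZ}; the values of $N$ improve on those found there. As usual, $p':=p/(p-1)$.

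\begin{thm}\label{thm1}
Let $\delta\in(0,n]$ and $p\in(1,\infty)$. For an $\HC$-weight $w$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $w\in\Ap$;
\item[\rm(ii)] the strong-type inequality \eqref{strong} holds for some $N\in(0,\infty)$;
\item[\rm(iii)] the weak-type inequality \eqref{weak} holds for some $N\in(0,\infty)$.
\end{enumerate}
In this case one may take $N=K[w]_{\Ap}^{p'}$ in \eqref{strong} and $N=K[w]_{\Ap}$ in \eqref{weak}, with $K=K(n,\delta,p)$.
\end{thm}

\begin{thm}\label{thm2}
Let $\delta\in(0,n]$. An $\HC$-weight $w$ belongs to $\Aone$ if and only if \eqref{weak} holds with $p=1$ and some $N\in(0,\infty)$. In this case one may take $N=K[w]_{\Aone}$, with $K=K(n,\delta)$.
\end{thm}

\begin{rem}
The constants obtained in \cite{HZZ} are $K[w]_{\Ap}^{4p'+2/p}$ for \eqref{strong} and $K[w]_{\Ap}^{3+1/p}$ for \eqref{weak}. They follow from ours because $[w]_{\Ap}\ge2^{-p}$. For $p>1$ this lower bound is \eqref{holder} below with $f=1$, and for $p=1$ it follows by integrating the $\Aone$ condition over a cube. Our exponents are the same as for Lebesgue measure, and Remark \ref{sharp} shows that they are optimal for every $\delta$.
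\end{rem}

The obstacle for $\delta<n$ is that $\sum_j\int_{Q_j}g\,d\HC$ may be much larger than $\int_{\rn}g\,d\HC$, even for disjoint cubes $Q_j$. J. Orobitg and J. Verdera \cite{OV} dealt with this by selecting a subfamily that satisfies a packing condition, using a lemma they attribute to M. Melnikov. The same selection is used in \cite{BCRS,CC,CS}. In \cite{HZZ} it is carried out for the capacity $w_{\HC}$. To exploit it, the authors establish a doubling property, a comparison between $\int g\,dw_{\HC}$ and $\int gw\,d\HC$, a covering theorem proved by an infinite iteration, and a weighted quasi-additivity theorem. They then bound the maximal operators of two weighted capacities by interpolation, and conclude with the pointwise argument of \cite{Le}.

None of these steps is needed here, for the following reason. If the averages are taken with respect to the \emph{dyadic} content, then the Calder\'on--Zygmund cubes of a function already satisfy the packing condition, with constant $1$. Indeed, a cube on which packing fails most badly would itself have a large average, contradicting maximality (Proposition \ref{one}). A geometric series then gives additivity, up to a factor $3$, over all levels at once (Proposition \ref{all}). Neither statement involves a weight.

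These two propositions are our contribution. Once they are available, the weighted estimates follow by the classical argument of E.~T. Sawyer \cite{Sa} and Christ and Fefferman \cite{ChF}, with sums in place of integrals.

Section \ref{s2} contains the two propositions and the elementary facts that we use. Section \ref{s3} contains the proofs of the theorems. No result is quoted without proof.

We write $A\lesssim B$ if $A\le KB$ with $K$ depending only on $n$, $\delta$ and $p$, and we abbreviate $[w]:=[w]_{\Ap}$. The cube $3Q$ is concentric with $Q$ and has side $3l(Q)$, and $I_r:=(-r,r]^n$. Finally, $\cD$ is the family of dyadic cubes $2^k(z+(0,1]^n)$, $k\in\mathbb Z$, $z\in\mathbb Z^n$. Any two of them are nested or disjoint.

\section{Preliminaries and Additivity of Choquet Integrals}\label{s2}

Subsection \ref{s21} collects routine facts. The additivity properties on which the proof depends are established in Subsections \ref{s22} and \ref{s23}.

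\subsection{Dyadic Content and Averages}\label{s21}

Let $h$ be the \emph{dyadic content}, defined like $\HC$ but using only coverings by dyadic cubes. Both contents are monotone and countably subadditive. A cube $P$ meets at most $2^n$ dyadic cubes $R$ with $l(P)\le l(R)<2l(P)$, so
\begin{equation}\label{equiv}
\HC\le h\le4^n\HC .
\end{equation}
If $Q\subset\bigcup_iQ_i$, comparing volumes gives $l(Q)^n\le\sum_il(Q_i)^n\le(\sum_il(Q_i)^\delta)^{n/\delta}$. Hence $\HC(Q)=l(Q)^\delta$ for every cube, and $h(Q)=l(Q)^\delta$ for $Q\in\cD$.

\emph{An integral written without a differential is a Choquet integral with respect to $h$.} For $g\ge0$ we put
\[
g(E):=\int_Eg,\qquad \av g_Q:=\frac1{l(Q)^\delta}\int_Qg .
\]
Directly from the definition, the integral is monotone and positively homogeneous, it vanishes exactly when $g=0$ on $E$ outside a null set, and $E\mapsto\int_Eg$ is countably subadditive. Null sets do not affect it, so we may assume that weights are positive and finite everywhere.

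For $p\in(1,\infty)$ and $u,v\ge0$ we have $uv\le\max\{u^p,v^{p'}\}$. Passing to level sets gives $\int_Euv\le\int_Eu^p+\int_Ev^{p'}$, and homogeneity then yields H\"older's inequality with constant $2$. Given a weight $w$, we always write $\sigma:=w^{-1/(p-1)}$. Thus, if $f\ge0$ and $0<\sigma(E)<\infty$,
\begin{equation}\label{holder}
\Big(\int_Ef\Big)^p\le2^p\,\sigma(E)^{p-1}\int_Ef^pw .
\end{equation}
These properties of the integral hold equally with $\HC$ in place of $h$.

Call $f\ge0$ \emph{admissible} if its averages over cubes are finite and, for each $Q\in\cD$, $\av f_R\to0$ as $l(R)\to\infty$ with $Q\subset R\in\cD$. This condition guarantees that maximal cubes exist.

\begin{lem}\label{avg}
Let $p\in[1,\infty)$, $w\in\Ap$ and $f\ge0$. Then, for every cube $Q$,
\begin{equation}\label{cube}
\av f_Q^p\,w(3Q)\lesssim[w]\int_Qf^pw .
\end{equation}
If $\int_{\rn}f^pw<\infty$, then $f$ is admissible.
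\end{lem}

\begin{proof}
If $p=1$, then $l(Q)^{-\delta}w(3Q)\lesssim[w]\,w(x)$ for almost every $x\in Q$; multiply by $f(x)$ and integrate over $Q$. If $p>1$, the $\Ap$ condition on $3Q$ and \eqref{equiv} give
\begin{equation}\label{ap}
w(3Q)\,\sigma(Q)^{p-1}\lesssim[w]\,l(Q)^{\delta p},
\end{equation}
and \eqref{cube} follows from \eqref{holder}.

Now let $\int_{\rn}f^pw<\infty$. The averages of $f$ are finite by \eqref{cube}. For $s>0$, the set $\{f^pw>s\}$ has a dyadic covering with $\sum_il(Q_i)^\delta<\infty$. Any finitely many $Q_i$ lie in $I_r$ for large $r$, so $h(\{f^pw>s\}\setminus I_r)\to0$ as $r\to\infty$. By dominated convergence in $s$, $\int_{\rn\setminus I_r}f^pw\to0$. For $R\supset Q$, inequality \eqref{cube} for $f\mathbf 1_{\rn\setminus I_r}$ on $R$ gives
\[
\av f_R\lesssim\frac1{l(R)^\delta}\int_{I_r}f+\Big(\frac{[w]}{w(Q)}\int_{\rn\setminus I_r}f^pw\Big)^{1/p}.
\]
Let $l(R)\to\infty$ and then $r\to\infty$.
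\end{proof}

For admissible $f$ and $t>0$, let $\cQ(t)$ be the family of \emph{Calder\'on--Zygmund cubes} of $f$, that is, the maximal $Q\in\cD$ with $\av f_Q>t$. They are disjoint, and every dyadic cube with average greater than $t$ lies in one of them. Comparison with the dyadic parent shows that
\begin{equation}\label{cz}
t<\av f_Q\le2^\delta t,\qquad Q\in\cQ(t).
\end{equation}
We also have the familiar inclusion
\begin{equation}\label{cover}
\{\MH f>4^nt\}\subset\bigcup_{Q\in\cQ(t)}3Q .
\end{equation}
To see it, let $\MH f(x)>4^nt$ and choose a cube $P\ni x$ with $\av f_P>4^nt$. One of the at most $2^n$ cubes $R\in\cD$ that meet $P$ and satisfy $l(P)\le l(R)<2l(P)$ has $\int_Rf>2^nt\,l(P)^\delta\ge t\,l(R)^\delta$. Then $R\subset Q$ for some $Q\in\cQ(t)$, and $x\in3R\subset3Q$.

\subsection{Additivity over Calder\'on--Zygmund Cubes}\label{s22}

The first lemma says that additivity can be tested on dyadic cubes. For families of disjoint dyadic cubes the argument is that of \cite{OV}.

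\begin{lem}\label{test}
Let $\{A_i\}$ be an at most countable family of subsets of $\rn$ and let $\Lambda\in(0,\infty)$. If $\sum_ih(A_i\cap R)\le\Lambda h(R)$ for all $R\in\cD$, then
\[
\sum_i\int_{A_i}g\le\Lambda\int_{\rn}g\qquad\text{for all }g\ge0 .
\]
\end{lem}

\begin{proof}
If dyadic cubes $R_j$ cover a set $E$, then
\[
\sum_ih(A_i\cap E)\le\sum_j\sum_ih(A_i\cap R_j)\le\Lambda\sum_jl(R_j)^\delta .
\]
Hence $\sum_ih(A_i\cap E)\le\Lambda h(E)$. Take $E=\{g>s\}$ and integrate in $s$.
\end{proof}

The following proposition is the key point.

\begin{prop}\label{one}
Let $f$ be admissible and $t>0$. Then
\[
\sum_{Q\in\cQ(t)}\int_Qg\le\int_{\rn}g\qquad\text{for all }g\ge0 .
\]
\end{prop}

\begin{proof}
It suffices to treat a finite subfamily $\cF\subset\cQ(t)$. By Lemma \ref{test}, we need only show that
\[
\rho(R):=\frac1{h(R)}\sum_{Q\in\cF}h(Q\cap R)\le1\qquad\text{for all }R\in\cD .
\]
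Suppose not. A cube $R$ with $\rho(R)>1$ meets at least two members of $\cF$, so it strictly contains every member that it meets. It also satisfies $h(R)<\sum_{Q\in\cF}h(Q)$. There are only finitely many such cubes, so $\rho$ attains its maximum $\Lambda>1$ at one of them, say $R$. Lemma \ref{test} applies to $\cF$ with this $\Lambda$, and the choice $g=f\mathbf 1_R$ gives
\[
\Lambda\,t\,h(R)=t\sum_{Q\in\cF,\ Q\subset R}h(Q)<\sum_{Q\in\cF,\ Q\subset R}\int_Qf\le\Lambda\int_Rf .
\]
Thus $\av f_R>t$. This contradicts the maximality of the members of $\cF$ inside $R$.
\end{proof}

\subsection{Additivity over All Levels}\label{s23}

Let $f$ be admissible and $a:=2^{\delta+1}$. For $k\in\mathbb Z$, put $\cQ_k:=\cQ(a^k)$ and $\Omega_k:=\bigcup_{Q\in\cQ_k}Q$. The sets $\Omega_k$ decrease, and by \eqref{cz} no cube belongs to two of the families $\cQ_k$. Define
\[
\cS:=\bigcup_{k\in\mathbb Z}\cQ_k,\qquad E_Q:=Q\setminus\Omega_{k+1}\quad\text{for }Q\in\cQ_k .
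\]

\begin{prop}\label{all}
With this notation:
\begin{enumerate}
\item[\rm(i)] $h(Q)\le2h(E_Q)$ for every $Q\in\cS$;
\item[\rm(ii)] every $Q\in\cS$ is covered, up to a null set, by the sets $E_P$ with $P\in\cS$ and $P\subset Q$;
\item[\rm(iii)] $\sum_{Q\in\cS}\int_{E_Q}g\le3\int_{\rn}g$ for all $g\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $R\in\cD$, let $m(R):=\sup\{\av f_{R'}:\ R\subset R'\in\cD\}<\infty$. If $a^k\ge m(R)$, every cube of $\cQ_k$ that meets $R$ lies inside $R$. Proposition \ref{one} with $g=f\mathbf 1_R$ then gives
\begin{equation}\label{decay}
\sum_{Q\in\cQ_k}h(Q\cap R)\le a^{-k}\sum_{Q\in\cQ_k,\ Q\subset R}\int_Qf\le a^{-k}\int_Rf\le a^{-k}m(R)\,h(R).
\end{equation}

Let $Q\in\cQ_j$. By maximality and \eqref{cz}, $m(Q)=\av f_Q\le a^{j+1}/2$. Hence \eqref{decay} yields $h(Q\cap\Omega_{j+1})\le h(Q)/2$, and (i) follows by subadditivity. Letting $k\to\infty$ in \eqref{decay} shows that $Q\cap\bigcap_k\Omega_k$ is null. Every other point of $Q$ lies in $\Omega_k\setminus\Omega_{k+1}$ for some $k\ge j$, and so in $E_P$ for some $P\in\cQ_k$ with $P\subset Q$. This proves (ii).

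For (iii), by Lemma \ref{test} it is enough to check that
\[
\sum_{k\in\mathbb Z}\sum_{Q\in\cQ_k}h(E_Q\cap R)\le3h(R),\qquad R\in\cD .
\]
If $m(R)=0$, the sum vanishes by \eqref{decay}. Otherwise choose $j$ with $a^{j-1}<m(R)\le a^j$, so that $R$ lies in a cube of $\cQ_{j-1}$. The levels $k<j-1$ contribute nothing, because $R\subset\Omega_{k+1}$. The level $k=j-1$ has at most one non-zero term and contributes at most $h(R)$. By \eqref{decay}, the levels $k\ge j$ contribute at most $\sum_{k\ge j}a^{j-k}h(R)\le2h(R)$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s3}

We need one standard inequality for sequences. It is the dyadic maximal theorem for a discrete measure (compare \cite[Theorem 15.1]{LN}), and we include its usual proof.

\begin{lem}\label{hardy}
Let $\cS\subset\cD$, and let $P$ and $Q$ range over $\cS$. Suppose that $\mu_P>0$, $b_P\ge0$ and $\sum_{P\subset Q}\mu_P<\infty$ for every $Q$. Then the averages
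\[
\beta_Q:=\frac{\sum_{P\subset Q}\mu_Pb_P}{\sum_{P\subset Q}\mu_P}
\qquad\text{satisfy}\qquad
\sum_Q\mu_Q\beta_Q^p\le2^pp'\sum_P\mu_Pb_P^p,\quad p\in(1,\infty).
\]
\end{lem}

\begin{proof}
If $\beta_Q>\lambda>0$, then $\sum_{P\subset Q}\mu_P\le\frac2\lambda\sum_{P\subset Q,\ b_P>\lambda/2}\mu_Pb_P$. Given finitely many such $Q$, add these inequalities over the maximal ones, which are disjoint. Taking the supremum over the finite families, we obtain
\[
\sum_{\beta_Q>\lambda}\mu_Q\le\frac2\lambda\sum_{b_P>\lambda/2}\mu_Pb_P .
\]
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Since $t^p\mathbf 1_{\{\MH f>t\}}\le(\MH f)^p$, inequality \eqref{strong} implies \eqref{weak}. The remaining implications are proved in three steps. In the first two, $w\in\Ap$, and \eqref{equiv} allows us to integrate with respect to $h$. There we may assume that $f\ge0$ and $\int_{\rn}f^pw<\infty$, so that $f$ is admissible by Lemma \ref{avg}.

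\medskip
\emph{Step 1: the weak-type inequality, $p\in[1,\infty)$.} By \eqref{cover}, \eqref{cz}, \eqref{cube} and Proposition \ref{one},
\[
w(\{\MH f>4^nt\})\le\sum_{Q\in\cQ(t)}w(3Q)\lesssim\frac{[w]}{t^p}\sum_{Q\in\cQ(t)}\int_Qf^pw\le\frac{[w]}{t^p}\int_{\rn}f^pw .
\]
This is \eqref{weak} with $N=K[w]$.

\medskip
\emph{Step 2: the strong-type inequality, $p\in(1,\infty)$.} Take $a$, $\cS$ and $E_Q$ from Subsection \ref{s23}. By Step 1, $\{\MH f=\infty\}$ is null. Splitting $\{0<\MH f<\infty\}$ into the sets $\{4^na^k<\MH f\le4^na^{k+1}\}$ and using \eqref{cover}, we get
\begin{equation}\label{sum}
\int_{\rn}(\MH f)^pw\lesssim\sum_{k\in\mathbb Z}a^{kp}\sum_{Q\in\cQ_k}w(3Q)\le\sum_{Q\in\cS}\av f_Q^p\,w(3Q).
\end{equation}
Let $Q\in\cS$. Proposition \ref{all}(i) and \eqref{holder}, applied to the function $1$ on $E_Q$, give $l(Q)^{\delta p}\le4^p\sigma(E_Q)^{p-1}w(3Q)$. Comparing this with \eqref{ap}, we find that
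\begin{equation}\label{sigma}
\sigma(Q)\lesssim[w]^{\frac1{p-1}}\sigma(E_Q).
\end{equation}
For $P\in\cS$, put $\mu_P:=\sigma(E_P)\in(0,\infty)$ and $b_P:=\mu_P^{-1}\int_{E_P}f$. Proposition \ref{all}(ii), and Proposition \ref{all}(iii) with $g=\sigma\mathbf 1_Q$, give respectively
\[
\int_Qf\le\sum_{P\subset Q}\mu_Pb_P\qquad\text{and}\qquad\sum_{P\subset Q}\mu_P\le3\sigma(Q).
\]
Thus $\int_Qf\le3\beta_Q\,\sigma(Q)$ in the notation of Lemma \ref{hardy}. By \eqref{ap} and \eqref{sigma},
\[
\av f_Q^p\,w(3Q)\le3^p\beta_Q^p\,\frac{\sigma(Q)^p\,w(3Q)}{l(Q)^{\delta p}}\lesssim[w]\,\beta_Q^p\,\sigma(Q)\lesssim[w]^{p'}\mu_Q\beta_Q^p .
\]
Insert this in \eqref{sum}, and apply Lemma \ref{hardy}, \eqref{holder} and Proposition \ref{all}(iii) in turn:
\[
\int_{\rn}(\MH f)^pw\lesssim[w]^{p'}\sum_{P\in\cS}\mu_Pb_P^p\lesssim[w]^{p'}\sum_{P\in\cS}\int_{E_P}f^pw\le3[w]^{p'}\int_{\rn}f^pw .
\]
This is \eqref{strong} with $N=K[w]^{p'}$.

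\medskip
\emph{Step 3: necessity.} We use Muckenhoupt's test functions, as in \cite{HZZ}. Assume \eqref{weak}, and let $f\ge0$ be bounded and vanish outside a cube $Q$. On $Q$ we have $\MH f\ge l(Q)^{-\delta}\int_Qf\,d\HC$. Letting $t$ increase to this value, if it is positive, we obtain
\begin{equation}\label{nec}
w_{\HC}(Q)\Big(\frac1{l(Q)^\delta}\int_Qf\,d\HC\Big)^p\le N\int_Qf^pw\,d\HC .
\end{equation}

If $p>1$, take $f=\min\{\sigma,L\}\mathbf 1_Q$ with $L>0$. Then $f^pw\le f$, so
\[
w_{\HC}(Q)\Big(\int_Qf\,d\HC\Big)^{p-1}\le N\,l(Q)^{\delta p}.
\]
Here $\int_Qf\,d\HC=\int_0^L\HC(Q\cap\{\sigma>s\})\,ds$, which tends to $\int_Q\sigma\,d\HC$ as $L\to\infty$. Hence $[w]_{\Ap}\le N$.

If $p=1$, take $f=\mathbf 1_E$ with $E=\{x\in Q:\ w(x)\le s\}$. The right side of \eqref{nec} is at most $Ns\,\HC(E)$, so $E$ is null whenever $Ns<l(Q)^{-\delta}w_{\HC}(Q)$. Therefore $l(Q)^{-\delta}w_{\HC}(Q)\le Nw$ almost everywhere on $Q$. Every cube lies in cubes with rational vertices and arbitrarily close side length, so the supremum defining $\MH w$ may be restricted to these countably many cubes. It follows that $\MH w\le Nw$ almost everywhere, that is, $[w]_{\Aone}\le N$. Both theorems are proved.
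\end{proof}

\begin{rem}\label{sharp}
Step 3 shows that the best constant in \eqref{weak} is comparable to $[w]$ for every $w\in\Ap$. The exponent $p'$ is optimal as well, by an adaptation of the power weights of \cite{Bu}. Let $|x|$ denote the maximum norm, let $0<\varepsilon<\delta$, and put $\sigma(x):=|x|^{\varepsilon-\delta}$ and $w:=\sigma^{1-p}$. Then
\[
\frac1{\HC(I_r)}\int_{I_r}\sigma\,d\HC=r^{-\delta}\int_0^\infty\min\big\{r,s^{-\frac1{\delta-\varepsilon}}\big\}^\delta\,ds=\frac\delta\varepsilon\,r^{\varepsilon-\delta}.
\]
Given a cube $Q$, let $r:=\sup_{x\in Q}|x|$, so that $Q\subset I_{2r}$. Either $l(Q)\ge r/2$, or $|x|\ge r/2$ on $Q$. In both cases the average of $\sigma$ over $Q$ is at most $K\varepsilon^{-1}r^{\varepsilon-\delta}$. Since $w\le r^{(\delta-\varepsilon)(p-1)}$ on $Q$, we get $[w]\lesssim\varepsilon^{1-p}$.

Now take $f:=\sigma\mathbf 1_{\{0<|x|<1\}}$. Then $f^pw=f$ has a finite positive integral. Averaging over $I_r$ with $r\downarrow|x|$ gives $\MH f\ge(\delta/\varepsilon)f$. So any $N$ in \eqref{strong} satisfies $N\ge(\delta/\varepsilon)^p$. Letting $\varepsilon\to0$, we see that a bound $N=K[w]^\theta$ is possible only if $\theta\ge p'$.
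\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, Choquet integrals in potential theory, Publ. Mat. 42 (1998), 3--66.

\bibitem{BCRS} R. Basak, Y.-W. B. Chen, P. Roychowdhury and D. Spector, The capacitary John--Nirenberg inequality revisited, arXiv:2501.11412.

\bibitem{Bu} S. M. Buckley, Estimates for operator norms on weighted spaces and reverse Jensen inequalities, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem{CC} Y.-W. B. Chen and A. Claros, $\beta$-dimensional sharp maximal function and applications, arXiv:2407.04456.

\bibitem{COS} Y.-W. B. Chen, K. H. Ooi and D. Spector, Capacitary maximal inequalities and applications, arXiv:2305.19046.

\bibitem{CS} Y.-W. B. Chen and D. Spector, On functions of bounded $\beta$-dimensional mean oscillation, arXiv:2207.06979.

\bibitem{ChF} M. Christ and R. Fefferman, A note on weighted norm inequalities for the Hardy--Littlewood maximal operator, Proc. Amer. Math. Soc. 87 (1983), 447--448.

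\bibitem{CoF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{De} A. Deshmukh, An extrapolation theorem in the setting of Hausdorff capacities, arXiv:2510.04105.

\bibitem{HZZ} L. Huang, Y. Zhang and C. Zhuo, Hausdorff content $A_p$ weights: weighted maximal inequalities and fundamental structural properties, arXiv:2509.23839.

\bibitem{HZZ2} L. Huang, Y. Zhang and C. Zhuo, Capacitary Muckenhoupt weight, BMO and BLO spaces with Hausdorff content, factorization theorems and applications, arXiv:2511.01161.

\bibitem{Le} A. K. Lerner, An elementary approach to several results on the Hardy--Littlewood maximal operator, Proc. Amer. Math. Soc. 136 (2008), 2829--2833.

\bibitem{LN} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, arXiv:1508.05639.

\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972), 207--226.

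\bibitem{OV} J. Orobitg and J. Verdera, Choquet integrals, Hausdorff content and the Hardy--Littlewood maximal operator, Bull. London Math. Soc. 30 (1998), 145--150.

\bibitem{Sa} E. T. Sawyer, A characterization of a two-weight norm inequality for maximal operators, Studia Math. 75 (1982), 1--11.

\end{thebibliography}

\end{document}
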